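# Global Convergence of Fluid Models of Bandwidth-Sharing Networks with Impatience

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandwidth-sharing networks with impatient flows model congested data networks and the charging of electric vehicles. At large capacities, the numbers of flows obey a system of nonlinear delay equations, whose fixed point is the usual approximation of long-run performance. For general size and patience distributions, convergence to this fixed point has been known for monotone networks, such as trees. We prove convergence for every topology, for convex capacity regions, and for general strictly concave utilities. Size and patience may be dependent and heavy-tailed. Beyond a finite mean patience, we require only that sizes have finite variance on routes where no flow abandons in equilibrium. This is automatic when size and patience are independent. The convergence is robust to small perturbations. We also give conditions for convergence to a single point when there is a continuum of fixed points, and for an exponential rate. The proofs rest on a dissipation inequality in which each route is measured on the clock of its own cumulative service.

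## 1 Introduction

A bandwidth-sharing network is a model of flows that compete for shared resources [10]. Each flow belongs to a route and brings a random amount of work. Service rates are recomputed, by maximizing a sum of utilities, whenever the population changes. In many systems flows also have deadlines: a user gives up on a slow download [7, 13], or a vehicle leaves its charger before the battery is full [2, 3]. These systems are rarely tractable exactly, so their performance is estimated from the fixed point of a fluid model. This paper asks whether the fluid model actually approaches that point.

**Bandwidth sharing.** There are $n$ routes. The capacity region $\mathcal C\subset\mathbb R^n_+$ is compact, convex and down-closed, with nonempty interior. The standard example is $\{\Lambda\ge0: A\Lambda\le c\}$ for a link-route incidence matrix $A$.

A flow on route $i$ can be served at rate at most $m_i\in(0,\infty)$. Its utility $U_i$ is strictly concave and continuously differentiable on $(0,\infty)$, with $U_i'>0$ and $U_i'(0+)=\infty$. We set $U_i(0)=U_i(0+)$, which may be $-\infty$. At a population $z\in(0,\infty)^n$, the per-flow rates are

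$$
\Phi(z)=\arg\max\Big\{\sum_i z_iU_i(\lambda_i):\ 0\le\lambda\le m,\ (z_i\lambda_i)_i\in\mathcal C\Big\}.\tag{1}
$$

We call $\Lambda_i=z_i\lambda_i$ the *throughput* of route $i$ and write $w_i=1/\lambda_i$. The function $Q_i(w)=U_i'(1/w)$ is continuous and strictly increasing. The next lemma is the usual description of (1) by prices [8]. Proofs are collected in the appendices.

**Lemma 1.** *The map $\Phi$ is well defined, positive and continuous. For each $z$ there is a price vector $q$ such that $\langle q,\Lambda'-\Lambda\rangle\le0$ for all $\Lambda'\in\mathcal C$, and*

$$
0\le q_i\le Q_i(w_i),\qquad q_i=Q_i(w_i)\ \text{ if } w_i>1/m_i.\tag{2}
$$

*Consequently, the prices and throughputs at any two populations satisfy*

$$
\langle q-q',\Lambda-\Lambda'\rangle\ge0.\tag{3}
$$

**Fluid model.** Flows arrive on route $i$ at rate $\eta_i>0$. Their size $B_i$ and patience $D_i$ have an arbitrary joint law on $(0,\infty)^2$ with $\mathbb ED_i<\infty$. A flow leaves when it has received service $B_i$ or has spent time $D_i$ in the system, whichever comes first.

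A *solution* is a pair of measurable functions $z(t)\ge0$ and $0\le\lambda(t)\le m$, defined for $t\ge0$. It must satisfy $\lambda(t)=\Phi(z(t))$ whenever $z(t)>0$, and

$$
z_i(t)=r_i(t)+\eta_i\int_0^t\mathbb P\big(B_i>S_i(t-u,t),\ D_i>u\big)\,du,\qquad S_i(s,t)=\int_s^t\lambda_i(u)\,du,\tag{4}
$$

for some function $r$ with $r(t)\to0$.

Remerova, Reed and Zwart [13] obtain (4) as the large-capacity limit of the stochastic network. There $r_i(t)$ is the mass of initial flows still present at time $t$. Allowing a general $r$ also covers bounded arrival rates that converge to $\eta_i$.

A *fixed point* is a vector $z^*>0$ with

$$
z_i^*=\eta_i\,\mathbb E\min(B_iw_i^*,D_i),\qquad w_i^*=1/\lambda_i^*,\qquad \lambda^*=\Phi(z^*).\tag{5}
$$

Let $\mathcal Z$ be the set of fixed points. Route $i$ is *lossy* if $\mathbb P(D_i<B_iw_i^*)>0$, meaning that some of its flows abandon in equilibrium. Otherwise it is *lossless*. The following facts are essentially those of [13], and we prove them in the form we need.

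**Lemma 2.** *The set $\mathcal Z$ is nonempty and compact. All fixed points have the same throughput vector $\Lambda^*$, the same set $\mathcal R$ of lossy routes, and the same coordinates $z_i^*$ for $i\in\mathcal R$. The fixed point is unique if*

$$
\mathbb P(D_i<B_iw)>0\quad\text{for all } i \text{ and all } w>1/m_i.\tag{6}
$$

**Long-run behavior.** Gromoll, Robert and Zwart [7] studied (4) for one processor-sharing server, and Reed and Zwart [12] treated networks with exponential distributions. For general distributions, [13] proves convergence to the fixed point in *monotone* networks, where adding flows never increases any per-flow rate. Tree networks have this property [4].

Monotonicity already fails for two links with one long route and two short routes. More flows on the first short route slow the long route, which speeds up the second short route. Aveklouris, Vlasiou and Zwart [3] also assume monotonicity in their long-run analysis of charging networks, and note that power distribution networks need not satisfy it. Recent work on queues with deadlines [5, 9] concerns a single service station. To our knowledge, convergence in non-monotone networks with general distributions has remained open.

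Uniqueness of the fixed point does not settle the question, since a delay equation with one equilibrium may still oscillate. Atar, Kang, Kaspi and Ramanan [1] discuss this gap for many-server queues and explain why it matters for stationary approximations.

Several of our tools have precedents:

- Wen and Arcak [15] analyze flow control by treating the network and its users as separate passive systems.
- Our bound for a single route is related to the Zames–Falb inequality for monotone nonlinearities [16].
- Paganini, Tang, Ferragut and Andrew [11] construct a Lyapunov functional for $\alpha$-fair networks with general sizes and no impatience.
- Passing to limiting equations is a classical method for Volterra equations [6].

**Summary of contributions.** We prove that every solution approaches $\mathcal Z$, with no monotonicity assumption (Theorem 3). The only condition beyond the model above is the following.

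**Assumption A.** *Every lossless route has $\mathbb EB_i^2<\infty$.*

The assumption holds on route $i$ in each of these cases:

- $B_i$ or $D_i$ has finite variance, because $B_i\le m_iD_i$ almost surely on a lossless route.
- $\mathbb P(D_i<B_i/m_i)>0$, because the route is then lossy.
- $B_i$ and $D_i$ are independent, because $B_i$ is then bounded on a lossless route.

The main step is a dissipation inequality that holds for all joint laws of size and patience (Theorem 1). It yields a Lyapunov functional, which can be infinite a priori when tails are heavy. A separate estimate shows that it is finite on all limiting trajectories (Lemma 4).

We then prove convergence to a single point without condition (6) (Theorem 4) and an exponential rate (Theorem 5). If Assumption A fails, we prove only convergence outside a set of times of density zero (Proposition 1).

**Notation.** Vector norms and distances are in $\ell_1$, and $x\wedge y=\min(x,y)$. We put $\bar m=\max_im_i$. The *primitives* are $\mathcal C$, the $U_i$, $m_i$ and $\eta_i$, and the laws of $(B_i,D_i)$. We drop the route index when only one route is involved.

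## 2 A dissipation inequality

We first confine solutions to a compact set on which all rates are positive. Define

$$
\underline z_i=\eta_i\mathbb E\big[(B_i/m_i)\wedge D_i\big],\qquad \bar z_i=\eta_i\mathbb ED_i,\qquad \mathcal X=\prod_i[\underline z_i/2,\ 2\bar z_i].
$$

Every fixed point lies in $\mathcal X$. By Lemma 1, we can fix $\ell\in(0,\min_im_i)$ such that $\Phi_i\ge\ell$ on $\mathcal X$ for all $i$.

A *rate path* is a measurable function $\lambda:\mathbb R\to\prod_i[\ell,m_i]$. For a rate path, let $\tau_i(t,x)$ be the age at time $t$ of a flow that has received service $x$. Thus $S_i(t-\tau_i(t,x),t)=x$. Put $v_i(t,x)=w_i(t-\tau_i(t,x))$. Then $\tau_i(t,x)=\int_0^xv_i(t,x')\,dx'$. The population generated by the path is

$$
Z_i[\lambda](t)=\eta_i\int_0^\infty\mathbb P\big(B_i>S_i(t-u,t),\ D_i>u\big)\,du=\eta_i\,\mathbb E\big[\tau_i(t,B_i)\wedge D_i\big].\tag{7}
$$

An *entire solution* is a continuous function $z:\mathbb R\to\mathcal X$ with $z=Z[\Phi\circ z]$.

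**Lemma 3.** *There are $\delta_0>0$ and $T_0<\infty$, depending only on the primitives, with the following property. Suppose that a solution has $\|r(t)\|\le\delta_0$ for $t\ge t_0$, and put $t_1=t_0+T_0$. Then $z(t)\in\mathcal X$ for $t\ge t_1$. Replacing $\lambda$ on $(-\infty,t_1)$ by the rates of any fixed point gives a rate path, and $e=z-Z[\lambda]$ satisfies*

$$
|e_i(t)|\le|r_i(t)|+\eta_i\,\mathbb E\big(D_i-(t-t_1)\big)_+,\qquad t\ge t_1.\tag{8}
$$

**Energy.** Choose a fixed point $z^*$, called the *reference*, and a price vector $q^*$ for it. On $[1/m_i,1/\ell]$, define

$$
G_i(w)=\int_{w_i^*}^w\big(Q_i(v)-q_i^*\big)\,dv.
$$

This function is strictly convex. By (2), it is nonnegative and vanishes only at $w_i^*$. Let

$$
\beta_i(v,w)=G_i(v)-G_i(w)-G_i'(w)(v-w).
$$

By compactness, there is a continuous nondecreasing function $\varphi$ on $[0,\infty)$, positive except at $0$, such that $\beta_i(v,w)\ge\varphi(2|v-w|)$ for all $i,v,w$.

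In equilibrium, a flow receives total service $B_i'=B_i\wedge(D_i/w_i^*)$, so $\Lambda_i^*=\eta_i\mathbb EB_i'$. Define

$$
\mu_i=1\wedge\frac{B_i-B_i'}{m_iD_i},\qquad k_i(x)=\frac{\eta_i}{\Lambda_i^*}\,\mathbb E\big[(1-\mu_i)\mathbf 1\{B_i'>x\}\big],\qquad K_i(x)=\int_x^\infty k_i.
$$

The kernel $k_i$ is bounded and nonincreasing. Its mass $\rho_i=K_i(0)$ is less than $1$ on lossy routes and equal to $1$ on lossless routes.

Along a rate path, put

$$
y_i(t)=\Lambda_i^*\lambda_i(t)\,G_i(w_i(t)),
$$

$$
J_i(t)=\Lambda_i^*\lambda_i(t)\int_0^\infty k_i(x)G_i(v_i(t,x))\,dx=\lambda_i(t)\int_{-\infty}^tk_i(S_i(u,t))\,y_i(u)\,du.
$$

One can view $y_i(t)$ as energy stored in route $i$ at time $t$, and $J_i(t)$ as previously stored energy that is released at time $t$. The *dissipation* is $\mathcal E=\sum_i\mathcal E_i$, where

$$
\mathcal E_i(t)=\begin{cases}(1-\rho_i)\,y_i(t),& i\in\mathcal R,\\[1mm] \Lambda_i^*\lambda_i(t)\displaystyle\int_0^\infty k_i(x)\,\varphi\big(|v_i(t,x)-w_i(t)|\big)\,dx,& i\notin\mathcal R.\end{cases}
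$$

**Theorem 1.** *Let $\lambda$ be a rate path. Suppose that $z(t)=Z[\lambda](t)+e(t)$ lies in $\mathcal X$ and that $\lambda(t)=\Phi(z(t))$. Then, with $C_0=\max_im_iU_i'(\ell)$,*

$$
\mathcal E(t)\le\sum_i\big(J_i(t)-\rho_iy_i(t)\big)+C_0\|e(t)\|.\tag{9}
$$

The topology enters the proof only through (3). The rest is an inequality for one route and one value of $(B_i,D_i)$.

To integrate (9), note that $\frac{d}{dt}K_i(S_i(u,t))=-\lambda_i(t)k_i(S_i(u,t))$. For $a<c$, Fubini's theorem gives

$$
\int_a^c(J_i-\rho_iy_i)=\int_{-\infty}^ay_i(u)\big[K_i(S_i(u,a))-K_i(S_i(u,c))\big]du-\int_a^cy_i(u)K_i(S_i(u,c))\,du.\tag{10}
$$

This suggests the Lyapunov functional $V=\sum_iV_i$, where

$$
V_i(t)=\int_{-\infty}^tK_i(S_i(u,t))\,y_i(u)\,du=\Lambda_i^*\int_0^\infty K_i(x)\,G_i(v_i(t,x))\,dx.\tag{11}
$$

If $V_i(a)<\infty$, the right side of (10) equals $V_i(a)-V_i(c)$. Hence, if $V(a)<\infty$ and Theorem 1 applies throughout $[a,c]$,

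$$
V(c)+\int_a^c\mathcal E\le V(a)+C_0\int_a^c\|e\|.\tag{12}
$$

## 3 General size and patience distributions

If $B_i'$ has finite variance, then $K_i$ is integrable and $V_i$ is bounded. On a heavy-tailed route $K_i$ need not be integrable, and (12) could be vacuous. The next lemma uses the strict inequality $\rho_i<1$ to exclude this along entire solutions.

**Lemma 4.** *Under Assumption A, every entire solution satisfies $\int_{\mathbb R}y_i<\infty$ for all $i\in\mathcal R$, for any choice of reference. In particular, $V$ is bounded along it.*

Together with (12), this determines all entire solutions.

**Theorem 2.** *Under Assumption A, every entire solution is constant, and its value is a fixed point.*

Late segments of any solution are close to entire solutions. This gives our main result.

**Theorem 3.** *Let Assumption A hold. For every $\varepsilon>0$ there are $\delta>0$ and $T<\infty$, depending only on $\varepsilon$ and the primitives, such that every solution with $\|r(t)\|\le\delta$ for $t\ge t_0$ satisfies*

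$$
\operatorname{dist}(z(t),\mathcal Z)\le\varepsilon\qquad\text{for all } t\ge t_0+T.
$$

*In particular, every solution satisfies $\operatorname{dist}(z(t),\mathcal Z)\to0$, $\Lambda(t)\to\Lambda^*$, and $z_i(t)\to z_i^*$ for all $i\in\mathcal R$. If the fixed point is unique, for example under (6), then $z(t)\to z^*$.*

**Residual sizes and patience times.** The state in [13] is a measure $\zeta_i(t)$ that records the residual size and patience of the flows present. For a finite initial measure $\zeta_i^0$, its mass on $(x,\infty)\times(x',\infty)$ is

$$
\zeta_i^0\big((x+S_i(0,t),\infty)\times(x'+t,\infty)\big)+\eta_i\int_0^t\mathbb P\big(B_i>x+S_i(t-u,t),\ D_i>x'+u\big)\,du.
$$

If $z(t)\to z^*$, then $\lambda(t)\to\lambda^*$. By dominated convergence, this mass tends to

$$
\eta_i\int_0^\infty\mathbb P\big(B_i>x+\lambda_i^*u,\ D_i>x'+u\big)\,du
$$

for all $x,x'\ge0$. Thus the measure-valued state also converges weakly to its invariant value.

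**The remaining case.** Assumption A fails only if some route has sizes of infinite variance and yet loses no flows in equilibrium. We do not know whether Theorem 3 holds in that case. The following weaker statement holds without the assumption.

**Proposition 1.** *For every solution and every $\varepsilon>0$,*

$$
\lim_{T\to\infty}\frac1T\,\big|\{t\le T:\operatorname{dist}(z(t),\mathcal Z)\ge\varepsilon\}\big|=0.
$$

## 4 Multiple fixed points

When (6) fails, there can be a continuum of fixed points [13]. Theorem 3 alone would then allow a solution to drift along $\mathcal Z$ forever. However, (12) holds for every reference, which rules out such drift when the perturbation is integrable.

**Theorem 4.** *Suppose that $\mathbb ED_i^2<\infty$ for all $i$. Then every solution with $\int_0^\infty\|r(t)\|\,dt<\infty$ converges to a single fixed point.*

In the model of [13], $r$ is integrable whenever the initial flows have finite mean residual patience.

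## 5 Light-tailed patience

When all routes are lossy, (9) is a renewal inequality whose kernels have mass less than one. Exponential tails then give an exponential rate.

**Theorem 5.** *Suppose that every route is lossy, and that each $U_i$ is twice continuously differentiable with $U_i''<0$. Suppose also that $\mathbb Ee^{\gamma_0D_i}<\infty$ for all $i$, for some $\gamma_0>0$. Choose $0<\gamma<\gamma_0\ell\min_iw_i^*$ such that*

$$
\theta:=\max_i\int_0^\infty e^{\gamma x/\ell}k_i(x)\,dx<1,
$$

*which holds for all sufficiently small $\gamma$. Then every solution with $\|r(t)\|=O(e^{-\gamma_0t})$ satisfies $\|z(t)-z^*\|=O(e^{-\gamma t/2})$.*

No moment condition on the sizes is needed. The exponent depends only on the primitives and $\gamma_0$.

## 6 Conclusions

We have shown that the fluid model of a bandwidth-sharing network with impatience converges to its set of fixed points, regardless of topology. The monotonicity of rates used in earlier work is replaced by the price inequality (3), which every utility-maximizing allocation over a convex region satisfies. The results therefore also apply to charging networks whose feasible power allocations form a convex, down-closed set. Pointwise convergence remains open when a lossless route has sizes of infinite variance.

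## References

[1] R. Atar, W. Kang, H. Kaspi, and K. Ramanan. Large-time limit of nonlinearly coupled measure-valued equations that model many-server queues with reneging. arXiv:2107.05226.

[2] A. Aveklouris, M. Vlasiou, and B. Zwart. A stochastic resource-sharing network for electric vehicle charging. arXiv:1711.05561.

[3] A. Aveklouris, M. Vlasiou, and B. Zwart. A fluid model of an electric vehicle charging network. arXiv:2004.05637.

[4] S. Borst, R. Egorova, and B. Zwart. Fluid limits for bandwidth-sharing networks in overload. *Mathematics of Operations Research* 39, 2014.

[5] D. Goldsztajn, F. Paganini, and A. Ferragut. Measure-valued fluid limits for partial service queues with correlated patience and service times. arXiv:2608.23756.

[6] G. Gripenberg, S.-O. Londen, and O. Staffans. *Volterra Integral and Functional Equations*. Cambridge University Press, 1990.

[7] H. C. Gromoll, P. Robert, and B. Zwart. Fluid limits for processor-sharing queues with impatience. *Mathematics of Operations Research* 33, 2008.

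[8] F. P. Kelly, A. K. Maulloo, and D. K. H. Tan. Rate control for communication networks: shadow prices, proportional fairness and stability. *Journal of the Operational Research Society* 49, 1998.

[9] E. Loeser. Fluid and diffusion approximation of a multiclass proportional processor sharing queue with reneging and general distributions. arXiv:2609.06616.

[10] L. Massoulié and J. Roberts. Bandwidth sharing and admission control for elastic traffic. *Telecommunication Systems* 15, 2000.

[11] F. Paganini, A. Tang, A. Ferragut, and L. L. H. Andrew. Network stability under alpha fair bandwidth allocation with general file size distribution. *IEEE Transactions on Automatic Control* 57, 2012.

[12] J. Reed and B. Zwart. Limit theorems for Markovian bandwidth-sharing networks with rate constraints. *Operations Research* 62, 2014.

[13] M. Remerova, J. Reed, and B. Zwart. Fluid limits for bandwidth-sharing networks with rate constraints. *Mathematics of Operations Research* 39(3):746–774, 2014.

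[14] R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.

[15] J. T. Wen and M. Arcak. A unifying passivity framework for network flow control. *IEEE Transactions on Automatic Control* 49, 2004.

[16] G. Zames and P. L. Falb. Stability conditions for systems with monotone and slope-restricted nonlinearities. *SIAM Journal on Control* 6, 1968.

## A Preliminaries

### A.1 Proof of Lemma 1

In terms of throughputs, (1) maximizes $F(\Lambda)=\sum_iz_iU_i(\Lambda_i/z_i)$ over $\mathcal C\cap\mathcal B$, where $\mathcal B=\{\Lambda:\Lambda_i\le m_iz_i\text{ for all }i\}$. The function $F$ is upper semicontinuous and is finite at positive feasible points, so a maximizer exists.

If a maximizer had a zero coordinate, the derivative of $F$ toward a positive feasible point would be $+\infty$. Hence it is positive, and strict concavity makes it unique.

The gradient $(U_i'(\lambda_i))_i$ lies in the normal cone of $\mathcal C\cap\mathcal B$ at the maximizer. The interiors of the two sets intersect, so this cone is the sum of their normal cones [14, Corollary 23.8.1]. Thus $U_i'(\lambda_i)=q_i+\nu_i$, where $q$ is normal to $\mathcal C$, $\nu\ge0$, and $\nu_i=0$ if $\lambda_i<m_i$. Since $\Lambda>0$ and $\mathcal C$ is down-closed, $q\ge0$. This proves (2). Adding the normality inequalities for two populations gives (3).

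For continuity, let $z^j\to z>0$, and let $\lambda^\infty$ be a limit point of $\Phi(z^j)$. It is feasible at $z$. For each $\varepsilon\in(0,1)$, the vector $(1-\varepsilon)\Phi(z)$ is feasible at $z^j$ for large $j$. Upper semicontinuity gives

$$
\sum_iz_iU_i(\lambda_i^\infty)\ge\sum_iz_iU_i\big((1-\varepsilon)\Phi_i(z)\big).
$$

Letting $\varepsilon\to0$ shows that $\lambda^\infty=\Phi(z)$. ∎

### A.2 Proof of Lemma 2

The map $z\mapsto\big(\eta_i\mathbb E[(B_i/\Phi_i(z))\wedge D_i]\big)_i$ is continuous and takes values in $\prod_i[\underline z_i,\bar z_i]$. Brouwer's theorem shows that $\mathcal Z$ is nonempty, and continuity shows that it is compact.

At a fixed point, $\Lambda_i=\eta_i\mathbb E[B_i\wedge(D_i/w_i)]$, which is nonincreasing in $w_i$. Consider two fixed points. If $w_i=w_i'$, then $\Lambda_i=\Lambda_i'$. If $w_i<w_i'$, then (2) gives

$$
q_i\le Q_i(w_i)<Q_i(w_i')=q_i',
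$$

while $\Lambda_i\ge\Lambda_i'$. The case $w_i>w_i'$ is symmetric. So every term of the inner product in (3) is nonpositive, and a term vanishes only if $\Lambda_i=\Lambda_i'$. It follows that $\Lambda=\Lambda'$.

If $w_i<w_i'$, equality of throughputs forces $B_i\wedge(D_i/w_i)=B_i\wedge(D_i/w_i')$ almost surely. Hence $D_i\ge B_iw_i'$ almost surely. The route is then lossless at both fixed points, and (6) fails because $w_i'>1/m_i$. Since $z_i=\Lambda_iw_i$, the remaining claims follow. ∎

### A.3 Proof of Lemma 3

Take $\delta_0=\min_i\underline z_i/4$. Choose $T_0$ such that

$$
\eta_i\int_0^{T_0}\mathbb P(B_i>m_iu,\ D_i>u)\,du\ge\tfrac34\underline z_i\qquad\text{for all } i.
$$

Since $S_i(t-u,t)\le m_iu$, equation (4) gives $\underline z_i/2\le z_i(t)\le\bar z_i+\delta_0\le2\bar z_i$ for $t\ge t_1$.

The integrands in (4) and (7) agree for $u\le t-t_1$. For larger $u$, both lie between $0$ and $\mathbb P(D_i>u)$, where the integrand in (4) is taken to be zero for $u>t$. This gives (8). ∎

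### A.4 Limits of shifted solutions

**Lemma 5.** *Let $\lambda^j$ be rate paths. On $[-j,j]$, suppose that $z^j=Z[\lambda^j]+e^j$ takes values in $\mathcal X$ and that $\lambda^j=\Phi(z^j)$. If $e^j\to0$ locally uniformly, then a subsequence of $z^j$ converges locally uniformly to an entire solution. Along it, $v_i^j(t,x)$, $y_i^j(t)$ and $\mathcal E^j(t)$ converge pointwise to the corresponding quantities of the limit.*

*Proof.* For any rate path and $t<t'$,

$$
S_i\big(t-\tau_i(t,x),\ t'-\tau_i(t',x)\big)=S_i(t,t').
$$

Thus $t\mapsto t-\tau_i(t,x)$ is nondecreasing and $(m_i/\ell)$-Lipschitz. So $\tau_i(\cdot,x)$ is $(m_i/\ell)$-Lipschitz, and by (7), $Z_i[\lambda]$ is $(\eta_im_i/\ell)$-Lipschitz.

By the Arzelà–Ascoli theorem, a subsequence of $z^j$ converges locally uniformly to a continuous function $z:\mathbb R\to\mathcal X$. The rates converge locally uniformly to $\Phi\circ z$. They are at least $\ell$, so $\tau_i^j(t,x)\to\tau_i(t,x)$ and $v_i^j(t,x)\to v_i(t,x)$. Dominated convergence in (7) gives $z=Z[\Phi\circ z]$. The convergence of $y_i^j$ is immediate, and that of $\mathcal E^j$ follows by dominated convergence. ∎

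Note that $y_i$ and $\mathcal E$ are bounded uniformly over all rate paths.

**Lemma 6.** *An entire solution with $\mathcal E=0$ almost everywhere is constant, and its value is a fixed point.*

*Proof.* Along an entire solution $\mathcal E$ is continuous, so it vanishes everywhere. On a lossy route this gives $w_i\equiv w_i^*$.

On a lossless route, $k_i(x)=(\eta_i/\Lambda_i^*)\mathbb P(B_i>x)$ is positive on some interval $[0,x_0)$. Therefore $v_i(t,x)=w_i(t)$ for all $t$ and all $x<x_0$. So $w_i$ is constant on every interval $(t-x_0/m_i,t]$, and hence on $\mathbb R$.

All rates are now constant, and (7) reduces to (5). ∎

## B Proof of Theorem 1

Let $q$ be a price vector at $z(t)$, and put $p=q-q^*$. Fix a route and suppress its index. Write $w=w(t)$ and $v_x=v(t,x)$.

By (2), $p=G'(w)$ if $w>1/m$, and $p\le G'(w)$ if $w=1/m$. In both cases,

$$
p\,(v-w)\le G(v)-G(w)-\beta(v,w)\qquad\text{for all } v\in[1/m,1/\ell].\tag{13}
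$$

Also, $p<0$ implies $w\le w^*$. Indeed, $w>w^*$ would give $p=Q(w)-q^*\ge Q(w)-Q(w^*)>0$.

**One size and one patience time.** Fix a value $(b,d)$ of $(B,D)$. Let $b'$ and $\mu$ be the corresponding values of $B'$ and $\mu$, and put $\sigma=\tau(t,b)\wedge d$. We claim that

$$
p\,(\sigma-b'w)\le(1-\mu)\int_0^{b'}G(v_x)\,dx-b'G(w).\tag{14}
$$

We also claim that, if $d\ge bw^*$, the right side can be decreased by $\int_0^b\varphi(|v_x-w|)\,dx$.

*Case 1: $p\ge0$ and $d\ge bw^*$.* Here $b'=b$, $\mu=0$, and $\sigma\le\int_0^bv_x\,dx$. By (13),

$$
p(\sigma-bw)\le\int_0^bp\,(v_x-w)\,dx\le\int_0^b\big[G(v_x)-G(w)-\beta(v_x,w)\big]dx.
$$

This proves both claims.

*Case 2: $p\ge0$ and $d<bw^*$.* Here $\sigma\le d=b'w^*$. Applying (13) with $v=w^*$ gives

$$
p(\sigma-b'w)\le b'p\,(w^*-w)\le-b'G(w),
$$

which implies (14).

*Case 3: $p<0$.* Put $L=\int_0^{b'}(v_x\wedge w^*)\,dx$. Then $L\le b'w^*\le d$. Since $v_x\ge1/m$, we also have

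$$
\tau(t,b)\ge L+\frac{b-b'}{m}\ge L+\mu d.
$$

Thus $(1-\mu)L+\mu d$ is at most both $d$ and $\tau(t,b)$. If $\mu>0$, then $d=b'w^*$. Therefore, whatever the value of $\mu$,

$$
\sigma\ge(1-\mu)L+\mu d=\int_0^{b'}\tilde v_x\,dx,\qquad \tilde v_x=(1-\mu)(v_x\wedge w^*)+\mu w^*.
$$

Multiplying by $p<0$ and using (13),

$$
p(\sigma-b'w)\le\int_0^{b'}\big[G(\tilde v_x)-G(w)-\beta(\tilde v_x,w)\big]dx.\tag{15}
$$

The function $G$ is convex and nonnegative, with $G(w^*)=0$. Hence $G(\tilde v_x)\le(1-\mu)G(v_x)$, which proves (14).

For the second claim, suppose that $d\ge bw^*$. Then $b'=b$ and $\tilde v_x=v_x\wedge w^*$. It suffices to show that

$$
G(\tilde v_x)-\beta(\tilde v_x,w)\le G(v_x)-\varphi(|v_x-w|).
$$

This is immediate if $v_x\le w^*$. Otherwise $v_x>w^*\ge w$ and $\tilde v_x=w^*$. Since $G'(w^*)\ge0$, we have $G(v_x)\ge\beta(v_x,w^*)$. Consequently,

$$
G(v_x)+\beta(w^*,w)\ge\beta(v_x,w^*)+\beta(w^*,w)\ge\varphi(|v_x-w|),
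$$

because one of $v_x-w^*$ and $w^*-w$ is at least $|v_x-w|/2$. This is the required bound.

**Summing over flows and routes.** By (7) and the identity $\Lambda^*=\eta\,\mathbb EB'$,

$$
Z[\lambda](t)-\Lambda^*w=\eta\,\mathbb E[\sigma-B'w].
$$

Take expectations in (14) and multiply by $\eta\lambda(t)$. On lossless routes use the sharper claim, which applies almost surely. By the definition of $\mathcal E_i$, both types of route satisfy

$$
\lambda_i(t)\,p_i\big(Z_i[\lambda](t)-\Lambda_i^*w_i(t)\big)\le J_i(t)-\rho_iy_i(t)-\mathcal E_i(t).
$$

Finally,

$$
\Lambda_i(t)-\Lambda_i^*=\lambda_i(t)\big(Z_i[\lambda](t)+e_i(t)-\Lambda_i^*w_i(t)\big),
$$

and $|p_i|\le U_i'(\ell)$ by (2). Inequality (3) therefore gives

$$
0\le\sum_ip_i\big(\Lambda_i(t)-\Lambda_i^*\big)\le\sum_i\big(J_i(t)-\rho_iy_i(t)\big)-\mathcal E(t)+C_0\|e(t)\|.\qquad∎
$$

## C General size and patience distributions

### C.1 Proof of Lemma 4

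On a lossless route, $\int_0^\infty K_i=\eta_i\mathbb EB_i^2/(2\Lambda_i^*)<\infty$. By (11), $\sum_{i\notin\mathcal R}V_i$ is bounded by a constant $C$. If $\mathcal R$ is empty, we are done. Otherwise, put

$$
Y=\sum_{i\in\mathcal R}y_i,\qquad\rho=\max_{i\in\mathcal R}\rho_i<1,\qquad M(T)=\sup_a\int_a^{a+T}Y.
$$

The function $M$ is nondecreasing, and $M(T)\le T\sup Y$. Let $\bar k(u)=\max_ik_i(\ell u)$, which is nonincreasing and integrable. Write $\kappa(h)=\int_h^\infty\bar k$.

Integrate (9) over $[a,c]$, where $c=a+T$ and $e=0$. By (10), the lossless routes contribute at most $C$ to the right side. Using (10) also for the lossy routes,

$$
\int_a^cY\le C+\rho\int_a^cY+\sum_{i\in\mathcal R}\int_{-\infty}^ay_i(u)\big[K_i(S_i(u,a))-K_i(S_i(u,c))\big]du.
$$

Fix $h>0$. For $u\in[a-h,a]$, the bracket is at most $\rho$. For $u<a-h$, it is at most $\bar mT\,\bar k(a-u)$, because $S_i(a,c)\le\bar mT$ and $S_i(u,a)\ge\ell(a-u)$. Splitting $(-\infty,a-h)$ into intervals of length $h$ gives

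$$
\int_{-\infty}^{a-h}Y(u)\,\bar k(a-u)\,du\le M(h)\sum_{j\ge1}\bar k(jh)\le\frac{2\kappa(h/2)}{h}M(h).
$$

Taking the supremum over $a$ and using $M(h)\le M(T+h)$,

$$
M(T)\le C+\Big(\rho+\frac{2\bar mT}{h}\,\kappa(h/2)\Big)M(T+h).
$$

Choose $\rho'\in(\rho,1)$, and then $N$ such that $\rho'(1+1/N)<1$. Set $h=T/N$. Since $\kappa(h/2)\to0$ as $T\to\infty$, all sufficiently large $T$ satisfy

$$
M(T)\le C+\rho'M\big((1+1/N)T\big).
$$

Iterating $j$ times gives

$$
M(T)\le\frac{C}{1-\rho'}+\big(\rho'(1+1/N)\big)^j\,T\sup Y.
$$

Let $j\to\infty$ and then $T\to\infty$. We obtain $\int_{\mathbb R}Y\le C/(1-\rho')$. On lossy routes, (11) gives $V_i(t)\le\int_{-\infty}^ty_i$, so $V$ is bounded. ∎

### C.2 Proof of Theorem 2

Let $z$ be an entire solution, and choose any reference. Lemma 4 and (12) imply that $\int_{\mathbb R}\mathcal E<\infty$.

By Lemma 5, there are times $t_j\to-\infty$ such that $z(t_j+\cdot)$ converges locally uniformly to an entire solution. The dissipation of the limit has integral zero over every bounded interval. By Lemma 6, the limit is a constant fixed point $z^-$.

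Now take $z^-$ as the reference. By Lemma 2, the set $\mathcal R$ is unchanged, so Lemma 4 applies again. For $i\in\mathcal R$,

$$
V_i(t_j)\le\int_{-\infty}^{t_j}y_i\longrightarrow0.
$$

For $i\notin\mathcal R$, the function $K_i$ is integrable and $v_i(t_j,x)\to w_i^-$ for every $x$. Dominated convergence in (11) gives $V_i(t_j)\to0$.

Apply (12) with $a=t_j$ and let $j\to\infty$. It follows that $\mathcal E=0$ almost everywhere. By Lemma 6, $z$ is a constant fixed point. ∎

### C.3 Proof of Theorem 3

Suppose that the first claim fails for some $\varepsilon$. Then there are solutions $z^j$ and times $t_0^j$ and $t^j\ge t_0^j+T_0+2j$ such that

$$
\|r^j(t)\|\le\delta_0\wedge(1/j)\ \text{ for } t\ge t_0^j,\qquad\operatorname{dist}(z^j(t^j),\mathcal Z)>\varepsilon.
$$

By Lemma 3 and $\mathbb ED_i<\infty$, the functions $z^j(t^j+\cdot)$ satisfy the hypotheses of Lemma 5. A subsequence converges to an entire solution whose value at time $0$ is at distance at least $\varepsilon$ from $\mathcal Z$. This contradicts Theorem 2.

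Every solution has $r(t)\to0$, so $\operatorname{dist}(z(t),\mathcal Z)\to0$. The other claims follow from Lemma 2 and the continuity of $\Phi$. ∎

### C.4 Proof of Proposition 1

Fix a reference. For any entire solution, (9) and (10) give

$$
\int_a^{a+T}\mathcal E\le\sum_i\Lambda_i^*(\max G_i)\int_0^\infty\big[K_i(x)-K_i(x+\bar mT)\big]dx=\sum_i\Lambda_i^*(\max G_i)\int_0^{\bar mT}K_i.
$$

Call the right side $g(T)$. Since $K_i(x)\to0$, we have $g(T)=o(T)$.

There are $H,c_0>0$ such that every entire solution with $\operatorname{dist}(z(0),\mathcal Z)\ge\varepsilon/2$ satisfies $\int_{-H}^H\mathcal E\ge c_0$. Otherwise Lemma 5 would produce an entire solution with zero dissipation and $z(0)\notin\mathcal Z$, contrary to Lemma 6.

Integrating this bound over time shifts shows that, in any interval of length $T$, an entire solution spends time at most

$$
\frac{2H}{c_0}\,g(T+2H)
$$

at distance at least $\varepsilon/2$ from $\mathcal Z$.

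Now consider any solution, and fix $T$. By Lemmas 3 and 5, for all sufficiently large $a$ its restriction to $[a,a+T]$ is uniformly within $\varepsilon/2$ of an entire solution. So the upper density of the times in the statement is at most $2Hg(T+2H)/(c_0T)$. Let $T\to\infty$. ∎

## D Multiple fixed points: proof of Theorem 4

Since $B_i'\le D_i/w_i^*$, every $K_i$ is integrable, for every reference. Assumption A also holds. Modify the rates before time $t_1$ as in Lemma 3. By (8), $\|e\|$ is integrable on $[t_1,\infty)$.

By Lemma 5 and Theorem 2, there are times $t_j\to\infty$ such that $z(t_j+\cdot)$ converges locally uniformly to a fixed point $z^\infty$. Take $z^\infty$ as the reference. Dominated convergence in (11) gives $V(t_j)\to0$. By (12),

$$
\sup_{t\ge t_j}V(t)\le V(t_j)+C_0\int_{t_j}^\infty\|e\|\longrightarrow0.
$$

Hence $V(t)\to0$.

Let $z'$ be any limit point of $z(t)$. By the same two results, $z'$ is a fixed point, and some sequence of shifts of $z$ converges locally uniformly to it. Along that sequence,

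$$
V\longrightarrow\sum_i\Lambda_i^*\,G_i(w_i')\int_0^\infty K_i.
$$

This limit is zero. On lossless routes $\int_0^\infty K_i>0$, so $w_i'=w_i^\infty$. On lossy routes the same equality follows from Lemma 2. The throughputs also agree, so $z'=z^\infty$. ∎

## E Light-tailed patience: proof of Theorem 5

All routes are lossy, so the fixed point is unique by Lemma 2. Apply Lemma 3 and shift time so that $t_1=0$. Then $\lambda=\lambda^*$ and $y_i=0$ at negative times, and (8) gives $\|e(t)\|=O(e^{-\gamma_0t})$.

The kernels satisfy

$$
k_i(x)\le\frac{\eta_i}{\Lambda_i^*}\,\mathbb P(D_i>w_i^*x)=O(e^{-\gamma_0w_i^*x}).
$$

Since $\rho_i<1$, dominated convergence shows that $\theta<1$ for small $\gamma$. Also, $\ell w_i^*\le1$, so $\gamma<\gamma_0$.

Put $Y=\sum_iy_i$. Inequality (9) becomes

$$
Y(t)\le\sum_i\lambda_i(t)\int_0^tk_i(S_i(u,t))\,y_i(u)\,du+C_0\|e(t)\|.\tag{16}
$$

Since $t-u\le S_i(u,t)/\ell$, a change of variables gives

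$$
\int_u^\infty e^{\gamma(t-u)}\lambda_i(t)\,k_i(S_i(u,t))\,dt\le\theta.
$$

Multiply (16) by $e^{\gamma t}$ and integrate over $[0,T]$. For every $T$,

$$
(1-\theta)\int_0^Te^{\gamma t}Y(t)\,dt\le C_0\int_0^\infty e^{\gamma t}\|e(t)\|\,dt<\infty.
$$

The function $u\mapsto e^{\gamma u}k_i(\ell u)$ is bounded, by the choice of $\gamma$. Substituting this bound and the last display into (16) gives $Y(t)=O(e^{-\gamma t})$.

On $[1/m_i,1/\ell]$, the second derivative $G_i''(w)=-U_i''(1/w)/w^2$ is bounded below by a positive constant. Hence $G_i(w)\ge c_1(w-w_i^*)^2$ for some $c_1>0$. It follows that

$$
|\lambda_i(t)-\lambda_i^*|=O(e^{-\gamma t/2}).
$$

It remains to pass from rates to populations. Fix a route and a value $(b,d)$ of $(B,D)$. Put

$$
\sigma=\tau(t,b)\wedge d,\qquad\sigma^*=(bw^*)\wedge d,\qquad I=\int_{t-d}^t|\lambda(u)-\lambda^*|\,du.
$$

If $\sigma<\sigma^*$, then $b=S(t-\sigma,t)\le\lambda^*\sigma+I$, so $\sigma^*\le\sigma+w^*I$. If $\sigma>\sigma^*$, then $\sigma^*=bw^*$ and $b\ge S(t-\sigma,t)\ge\lambda^*\sigma-I$, so $\sigma\le\sigma^*+w^*I$.

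Thus $|\sigma-\sigma^*|\le w^*I$. Taking expectations and using (5) and (7),

$$
|z_i(t)-z_i^*|\le|e_i(t)|+\eta_iw_i^*\int_0^\infty\mathbb P(D_i>u)\,|\lambda_i(t-u)-\lambda_i^*|\,du=O(e^{-\gamma t/2}).\qquad∎
$$
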